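# Convergence of the Linear δ Expansion for the Shift in $T_c$ to All Orders in $1/N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The leading shift in the transition temperature of a dilute Bose gas is determined by $\langle\vec\phi^{\,2}\rangle$ at the critical point of the 3-dimensional $O(N)$ theory. Braaten and Radescu gave numerical evidence that the linear δ expansion for this quantity converges at $N=\infty$. We prove that it converges at every order in $1/N$, provided the dimensionless mass parameter exceeds $1/\sqrt2$. The error at order $\delta^n$ is at most $n^{-1/2}$ times a power of $\ln n$. Both the threshold and the power are sharp at $N=\infty$. We also construct an order-dependent mapping whose error at each order in $1/N$ decreases exponentially in $\sqrt n$, and a resummation of the $N=\infty$ series with error $O(0.54^n)$.

## I. Introduction

A weak repulsion with scattering length $a$ raises the condensation temperature of a Bose gas of density $n_B$ by

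$$\Delta T_c/T_c=c\,a\,n_B^{1/3}.$$

Baym et al. [1] related $c$ to the critical $O(2)$ field theory in 3 dimensions. The large-$N$ limit gives $c=2.33$ [2], and the $1/N$ correction was studied by Arnold and Tomášik [3]. Lattice simulations give $1.29\pm0.05$ and $1.32\pm0.02$ [4]. Seven-loop variational perturbation theory gives $1.27\pm0.11$ [5].

The linear δ expansion (LDE) is known to converge for the anharmonic oscillator [6]. It was applied to $\Delta T_c$ in Ref. [7]. Braaten and Radescu [8] introduced two prescriptions that have a large-$N$ limit and evaluated them at $N=\infty$ through 35th order. Their results suggested convergence when the mass parameter $\mu$ exceeds $0.706\pm0.003$, with errors roughly proportional to $n^{-1/3}$. Complex solutions of the principle of minimal sensitivity (PMS) appeared to give exponential convergence of the real part.

Kneur, Pinto, and Ramos [9] and Kneur, Neveu, and Pinto [10] accelerated the expansion. They recovered the exact large-$N$ value from an infrared approximation that makes the series geometric. Hamprecht and Kleinert [11] objected that the true large-$N$ function contains logarithms at strong coupling and that the LDE ignores the Wegner exponent. They concluded that the method does not apply to field theory. The all-order tests in these papers are confined to $N=\infty$, where there are no anomalous dimensions.

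Anomalous dimensions appear at higher orders in $1/N$. Aref'eva, Nissimov, and Pacheva [12] established the renormalizability and the critical limit of that expansion. Lawrie and Lee [13] found logarithmic corrections to scaling at next-to-leading order. A convergence proof for the LDE needs more, namely quantitative control of the critical limit at *complex* coupling.

In this paper, we obtain that control at every order in $1/N$. Section II defines the quantities to be calculated, and Section III gives a convergence criterion. In Section IV, we find the exact threshold and rate at $N=\infty$ and give a geometrically convergent resummation. In Section V, we prove convergence at all orders in $1/N$ and construct the order-dependent mapping. The diagram counting and the bounds on integrals are given in two appendices.

## II. Effective Theory

The lagrangian for the $N$-component field is

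$$\mathcal L=\tfrac12(\nabla\vec\phi)^2+\tfrac12 r\vec\phi^{\,2}+\tfrac{u}{24}(\vec\phi^{\,2})^2 .$$

The coefficient $c$ is proportional to $\Delta$, the difference between the critical values of $\langle\vec\phi^{\,2}\rangle$ with and without the interaction.

We trade $r$ for the inverse susceptibility $M^2=r+\Sigma(0)$. The subtracted self-energy $S(p)=\Sigma(p)-\Sigma(0)$ is then computed with the propagator $C(p)=1/(p^2+M^2)$, with every self-energy insertion subtracted at zero momentum. With $\int_p=\int d^3p/(2\pi)^3$, the prescriptions of Ref. [8] are

$$\Delta_{\rm II}=N\int_p\Big[\frac1{p^2+S}-\frac1{p^2}\Big],\qquad 
\Delta_{\rm III}=N\int_p\Big[\frac1{p^2+M^2+S}-\frac1{p^2+M^2}\Big],\tag{1}$$

expanded in powers of $S$. Define

$$\lambda=\frac{Nu}{6},\qquad g=\frac{\lambda}{8\pi M}.$$

By dimensional analysis, either prescription has the form

$$\Delta=-\frac{Nu}{96\pi^2}\,f(g),\qquad f(g)=\sum_{k\ge0}\frac{f_k(g)}{N^k}.\tag{2}$$

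The quantity $\Delta_{\rm III}$ is $\langle\vec\phi^{\,2}\rangle$ minus its free value at the same susceptibility, and the critical point is $M\to0$. The coefficients in the $1/N$ expansion of the critical value are therefore

$$b_k=\lim_{g\to+\infty}f_k^{\rm III}(g).$$

The existence of these limits will be part of the proof.

We write $\mathcal D=\mathbb C\setminus(-\infty,-1]$, $L=\ln(3+|g|)$, and $\langle p\rangle=(1+p^2)^{1/2}$. The letter $K$ denotes constants that may change from line to line and may depend on the order in $1/N$.

## III. Linear δ Expansion

The LDE replaces $u$ by $\delta u$ and $M$ by $m(1-\delta)^{1/2}$ [8]. We allow a general power, $M=m(1-\delta)^\alpha$, which includes the interpolations used in variational perturbation theory. Set $\mu=48\pi m/(Nu)$. The $n$th approximation to $b_k$ is

$$F_k^{(n)}=[\delta^n]\,\frac{\delta\,f_k(g(\delta))}{1-\delta},\qquad g(\delta)=\frac{\delta}{\mu(1-\delta)^\alpha},\tag{3}$$

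where $[\delta^n]$ extracts a Taylor coefficient. Dividing by $1-\delta$ is equivalent to truncating the series and setting $\delta=1$.

We use the transfer theorem of Flajolet and Odlyzko [14]. If a function is analytic in a region

$$|\delta|<1+\epsilon,\qquad|\arg(1-\delta)|<\pi/2+\epsilon,\tag{4}$$

and is $O(|1-\delta|^{\alpha-1}\ln^K(1/|1-\delta|))$ as $\delta\to1$ there, then its $n$th coefficient is $O(n^{-\alpha}\ln^Kn)$.

**Convergence criterion.** *Suppose that $f_k$ is analytic in $\mathcal D$ and that, in every sector $|\arg g|\le\pi-\epsilon$,*

$$|f_k(g)-b_k|\le KL^K/|g|\qquad(|g|\ge1).\tag{5}$$

*If $0<\alpha<2$ and $\mu>2^{-\alpha}$, then $F_k^{(n)}-b_k=O(n^{-\alpha}\ln^Kn)$.*

*Proof.* Let $0<|\delta|\le1$ and $0<\vartheta=\arg\delta<\pi$. Then $0<-\arg(1-\delta)\le(\pi-\vartheta)/2$, so $0<\arg g<\pi$. The lower half-disc is symmetric. On $[-1,0]$ we have $|g|\le2^{-\alpha}/\mu<1$, and on $[0,1)$ we have $g\ge0$.

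Thus the closed unit disc, with $\delta=1$ removed, is mapped into $\mathcal D$. Near $\delta=1$ the region (4) is mapped into a sector in which (5) holds. By compactness, $f_k(g(\delta))$ is analytic throughout (4) for small $\epsilon$. For $n\ge1$,

$$F_k^{(n)}-b_k=[\delta^n]\,\frac{\delta\,(f_k(g(\delta))-b_k)}{1-\delta},$$

and the transfer theorem applies. ∎

## IV. Large $N$ Limit

In this section, we determine the threshold and the rate of the LDE at leading order. We then show that the same diagrams can be resummed with a geometric rate.

The leading term is [8]

$$f_0(g)=\int_0^\infty dy\,w(y)\frac{gA(y)}{1+gA(y)},\qquad A(y)=\frac2y\arctan\frac y2,$$

$$w_{\rm II}=\frac4\pi\frac{y^2}{(y^2+1)^2},\qquad w_{\rm III}=\frac6\pi\frac{y^2}{(y^2+1)(y^2+4)}.$$

Both weights integrate to 1, so $b_0=1$. Since $0<A\le1$, the function $f_0$ is analytic in $\mathcal D$.

At large $y$, we have $A=\pi/y+O(y^{-2})$ and $w=\gamma/y^2+O(y^{-4})$, with $\gamma=4/\pi$ for II and $6/\pi$ for III. In the integral $1-f_0=\int dy\,w/(1+gA)$, these corrections and the region $y<1$ contribute $O(1/|g|)$. Hence, in sectors,

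$$1-f_0=\gamma\int_1^\infty\frac{dy}{y(y+\pi g)}+O(1/|g|)=\frac{\gamma\ln g}{\pi g}+O(1/|g|).$$

For $\alpha=1/2$, the coefficients of $(1-\delta)^{-1/2}\ln[1/(1-\delta)]$ are $\ln n/\sqrt{\pi n}+O(n^{-1/2})$. The argument of Section III then gives

$$1-F_0^{(n)}=\frac{\gamma\mu}{2\pi^{3/2}}\frac{\ln n}{\sqrt n}+O(n^{-1/2})\qquad(\mu>1/\sqrt2).\tag{6}$$

The Taylor series of $f_0$ is $\sum_{j\ge1}(-1)^{j-1}a_jg^j$, where $a_j=\int dy\,wA^j$ and $a_j^{1/j}\to1$. By Pringsheim's theorem, $f_0$ is singular at $g=-1$. If $0<\mu<1/\sqrt2$, then $g(\delta)$ reaches $-1$ at a point of $(-1,0)$ where $g'\neq0$. The radius of convergence in $\delta$ is then less than 1, and the approximations are unbounded. The threshold estimated in Ref. [8] is therefore exactly $1/\sqrt2$.

To accelerate the convergence, define $q_{nj}$ through the Legendre polynomials:

$$\frac{P_{2n+1}(x)}{x}=1-\sum_{j=1}^nq_{nj}A^j,\qquad x^2=1-A .$$

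Then the estimates $\hat b^{(n)}=\sum_{j=1}^nq_{nj}a_j$ satisfy

$$\hat b^{(n)}=1+O(0.54^n).\tag{7}$$

To prove this, put $y=2\tan\beta$. Then $A=\beta\cot\beta$ and $w\,dy=\omega\,d\beta$, where

$$\omega_{\rm II}=\frac{32}{\pi}\frac{\sin^2\beta}{(1+3\sin^2\beta)^2},\qquad\omega_{\rm III}=\frac{12}{\pi}\frac{\sin^2\beta}{1+3\sin^2\beta}.$$

With $\xi=\beta^2$, the relation between $x$ and $\beta$ is

$$x^2=\xi\,\tau(\xi),\qquad\tau(\xi)=2\sum_{j\ge1}\frac1{j^2\pi^2-\xi}.$$

For $|\xi|\le9$ we have ${\rm Re}\,\tau\ge\tau(-9)>0$. On $|\xi|=9$ this gives $|\xi\tau|\ge3\coth3-1>2$. By Rouché's theorem, $\beta=x/\sqrt\tau$ is an odd analytic function of $x$ for $|x|<\sqrt2$, with $|\beta|<3$. The error is

$$1-\hat b^{(n)}=\frac12\int_{-1}^1dx\,P_{2n+1}(x)\,\frac{\omega(\beta(x))\,\beta'(x)}{x}.$$

The only poles of $\omega$ with $|\beta|<3$ are $\beta=\pm\frac i2\ln3$, where $x^2=1-\ln3$. The last factor in the integrand is therefore analytic inside the ellipse with foci $\pm1$ and semi-axes $\sqrt{\ln3}$ and $\sqrt{\ln3-1}$. By Bernstein's theorem, polynomials of degree $2n$ approximate it on $[-1,1]$ with error $O(q^n)$ for every

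$$q>\big(\sqrt{\ln3}+\sqrt{\ln3-1}\,\big)^{-2}=0.5389\ldots$$

Such polynomials are orthogonal to $P_{2n+1}$, which proves (7).

For prescription III, Ref. [8] gives $a_1=0.575364$, $a_2=0.408802$, and $a_3=0.316944$. Thus

$$\hat b^{(3)}=\tfrac{27}2a_1-\tfrac{297}8a_2+\tfrac{429}{16}a_3=1.09 .$$

The same diagrams give a real part of $0.525$ in the fourth-order LDE with the PMS [8].

## V. All Orders in $1/N$

In this section, we establish the analytic structure of every $f_k$. We then deduce the convergence of the LDE and of an order-dependent mapping.

**Theorem 1.** *For every $k\ge0$, and for both prescriptions II and III:*

*(a) $f_k$ is analytic in $\mathcal D$.*

*(b) The bound (5) holds, with the same $b_k$ for both prescriptions.*

*(c) There are integers $I\ge0$ and $J\ge1$, and functions $\psi_i$ analytic near 0, such that for large $g>0$*

$$f_k(g)=b_k+\frac1g\sum_{i=0}^I(\ln g)^i\,\psi_i(g^{-1/J}).\tag{8}$$

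The difficulty is in (b). Individual diagrams grow like powers of $g$, because their four-point subdiagrams diverge linearly as $g\to\infty$. We make the cancellation of these powers automatic by using the freedom in the definition of the auxiliary field.

### A. Auxiliary field

Let $0\le h\le1$ be a smooth function equal to 1 on $[0,\frac12]$ and to 0 on $[1,\infty)$. The regulated propagator and bubble are

$$C_0(p)=\frac{h(|p|/\Lambda_0)}{p^2+M^2h(|p|/\Lambda_0)},\qquad B_0(q)=\int_pC_0(p)\,C_0(p+q).$$

Note that $0\le C_0\le C$ and $\partial C_0/\partial M^2=-C_0^2$.

Introduce a field $s$ with propagator $-2(\lambda-v)/N$ and interaction

$$V=\tfrac12(s+\rho)\vec\phi^{\,2}+\frac v{4N}(\vec\phi^{\,2})^2 .\tag{9}$$

Integrating out $s$ restores the quartic coupling $\lambda/4N=u/24$, whatever the value of $v$.

Let $\Gamma_{\phi\phi}$, $\Gamma_{ss}$, $\Gamma_{s\phi\phi}$, and $\Gamma_{\phi^4}$ be the sums of diagrams that are one-particle irreducible (1PI) in both fields, with flavor tensors removed. We fix $\rho$ by $\Gamma_{\phi\phi}(0)=0$. The omitted $s$ tadpoles only shift $\rho$, so $S=\Gamma_{\phi\phi}$.

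Summing the bubbles in each $s$ line turns its propagator into

$$-\frac2N\,\frac1{1/\lambda+\eta+B_0},\qquad\eta=\frac1{\lambda-v}-\frac1\lambda .\tag{10}$$

We take $v=O(1/N)$ and expand in $\eta$ around $D=\lambda/(1+\lambda B_0)$. Appendix A shows that each order in $1/N$ then contains finitely many diagrams, and that $\Gamma_{s\phi\phi}=1+O(1/N)$.

We also need the mass derivative of $\Delta_{\rm III}$. Differentiating a diagram with respect to $\rho$ or $M^2$ attaches an $s$ leg at zero momentum. The only exception is the tree term $\rho$, which has no $M^2$ derivative. Differentiating $\Gamma_{\phi\phi}(0)=0$ at fixed $\lambda$ and $v$ gives

$$1+d\rho/dM^2=1/\Gamma_{s\phi\phi}(0).$$

Since $\langle\vec\phi^{\,2}\rangle$ is twice the 1PI one-point function of $s$, it follows that

$$Y\equiv\frac{\partial\Delta_{\rm III}}{\partial M^2}=\frac{2\,\Gamma_{ss}(0)}{\Gamma_{s\phi\phi}(0)}+NB_0(0).\tag{11}$$

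This identity holds for every $v$, and its left side does not depend on $v$. After differentiating, we may therefore substitute for $v$ any power series in $\lambda$ without a constant term.

We now set $M=1$. The sets

$$\mathcal D_\epsilon=\{g:\ |1+gA|\ge\epsilon(1+|g|A)\ \text{ for all }A\in[0,1]\}$$

contain any given compact subset of $\mathcal D$, and any given sector $|\arg g|\le\pi-\epsilon'$, when $\epsilon$ is small. Appendix B proves two lemmas, which use different choices of $v$.

**Lemma 1.** *Take $v=0$. As $\Lambda_0\to\infty$, each coefficient in the $1/N$ expansions of $S(p)$, $\Gamma_{ss}(0)$, and $\Gamma_{s\phi\phi}(0)$ converges locally uniformly in $\mathcal D$. The limit is a finite sum of absolutely convergent iterated integrals. Each coefficient of $S(p)$ is $O(\langle p\rangle^{1/2})$, uniformly in $\Lambda_0$ and locally uniformly in $g$.*

**Lemma 2.** *Choose $v$ so that $\Gamma_{\phi^4}(0)=0$. The coefficients in the $1/N$ expansion of $v$ are analytic in $\mathcal D$ and vanish at $g=0$. Each coefficient of $\Gamma_{ss}(0)$, $\Gamma_{s\phi\phi}(0)$, and $S(p)/p^2$ is bounded by $KL^K$, uniformly for $g\in\mathcal D_\epsilon$, $\Lambda_0\ge\max(4,|g|)$, and $0<|p|\le\Lambda_0$.*

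### B. Proof of Theorem 1

At finite $\Lambda_0$, the coefficients of $S$ and $Y$ are analytic in $\mathcal D$ for either choice of $v$. Their Taylor series at $g=0$ agree, because ordinary perturbation theory depends only on the total quartic coupling. The two choices therefore give the same functions. Combining the lemmas and letting $\Lambda_0\to\infty$, we find that the coefficients of $N^{-k}$ obey

$$|Y_k|\le KL^K,\qquad|S_k(p)|\le KL^Kp^2\qquad(g\in\mathcal D_\epsilon).\tag{12}$$

The integrals (1) converge at large $p$ by Lemma 1 and at small $p$ by (12). Both bounds are locally uniform in $g$, which proves (a).

The regulated $\Delta_{\rm III}$ and its mass derivative converge locally uniformly, so (11) survives the limit. Using (2), it becomes

$$g^2\,df_k^{\rm III}/dg=4\pi Y_k .$$

We integrate the bound $KL^K/|g|^2$ along rays and circular arcs. This shows that $f_k^{\rm III}$ has the same limit $b_k$ in every direction, and it gives (5).

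For the other prescription,

$$\Delta_{\rm II}-\Delta_{\rm III}=N\sum_{j\ge1}\int_p\Big(-\frac{S}{p^2}\Big)^j\,\frac1{p^2}\Big[1-\Big(\frac{p^2}{p^2+1}\Big)^{j+1}\Big].$$

Only finitely many $j$ contribute at each order in $1/N$. The square bracket is at most $\min(1,(j+1)/p^2)$, so (12) bounds each coefficient by $KL^K$. Dividing by $\lambda=8\pi g$ gives $|f_k^{\rm II}-f_k^{\rm III}|\le KL^K/|g|$. This proves (b).

For (c), we use two facts about globally subanalytic functions, the functions definable in the real field with restricted analytic functions. A *constructible* function is a finite sum of products of such functions and logarithms of positive ones.

1. If $F(x,y)$ is constructible and is integrable in $y$ for every $x$, then $\int dy\,F(x,y)$ is constructible (Cluckers and Miller [15], Theorem 1.3).
2. A globally subanalytic function of one variable is given at large $g$ by a convergent Laurent series in some $g^{-1/J}$, with finitely many growing terms [16].

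Related tameness properties of Feynman integrals were studied in Ref. [17].

The arctangent is globally subanalytic. Therefore so are $C(p)$ and $D(q)=8\pi g/(1+gA(|q|))$ for $g>0$. Applying the first fact to the successive integrations in Lemma 1 and in (1), we find that $f_k$ is constructible on $g>0$.

By the second fact, $f_k$ is a polynomial in $\ln g$ whose coefficients are convergent Laurent series in $g^{-1/J}$. The bound (5) excludes every term, other than $b_k$, whose power of $g$ is greater than $-1$. This proves (8). ∎

### C. Convergence

The criterion of Section III now applies to every $f_k$.

**Theorem 2.** *For prescriptions II and III, every $k\ge0$, and every $\mu>1/\sqrt2$, the LDE satisfies*

$$F_k^{(n)}=b_k+O(n^{-1/2}\ln^Kn).$$

*For the interpolation with exponent $0<\alpha<2$ and $\mu>2^{-\alpha}$, the error is $O(n^{-\alpha}\ln^Kn)$.*

Part (c) of Theorem 1 allows much faster convergence by an order-dependent mapping [18]. For $\kappa>0$, define

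$$g_\kappa(\delta)=\frac{e^{\kappa\delta/(1-\delta)}}{1-\delta}-1 .$$

Let $T_k^{(n)}$ be the Taylor polynomial of degree $n$ of $f_k(g_\kappa(\delta))$, evaluated at $\delta_n=1-\sqrt{\kappa/n}$. Since $g_\kappa(0)=0$, it requires only the diagrams of the LDE through order $\delta^{n+1}$.

**Theorem 3.** *For every $k$ there are constants $0<\kappa_k\le1$ and $K$ such that*

$$|T_k^{(n)}-b_k|\le Kn^Ke^{-\sqrt{\kappa n}}\qquad(1/n\le\kappa\le\kappa_k).$$

*In particular, the single choice $\kappa=1/\ln n$ gives an error at most $\exp[-(1-o(1))\sqrt{n/\ln n}\,]$ at every order in $1/N$.*

*Proof.* Put $\Phi(z)=f_k(e^z-1)$. By (a), $\Phi$ is analytic in the strip $|{\rm Im}\,z|<\pi$. By (8), it continues analytically to a half-plane ${\rm Re}\,z\ge z_0\ge1$, in which

$$|\Phi(z)-b_k|\le K|z|^Ke^{-{\rm Re}\,z}.\tag{13}$$

For $|\delta|<1$, the variable $X=1/(1-\delta)$ satisfies ${\rm Re}\,X>1/2$, and the mapping is $z=\ln X+\kappa(X-1)$. Set $X_0=e^{z_0+1}$ and $\kappa_k=\pi/(4X_0)$.

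If $|X|\ge X_0$, then ${\rm Re}\,z\ge z_0$. If $|X|\le X_0$, then $z$ lies in a fixed compact subset of $|{\rm Im}\,z|\le3\pi/4$. Hence $\Phi(z(\delta))$ is analytic in the unit disc and bounded by $K|1-\delta|^{-K}$, uniformly for $\kappa\le\kappa_k$.

By Cauchy's estimate, its Taylor coefficients are bounded by $K(j+1)^K$. Since $1-\delta_n\ge1/n$, the truncation error at $\delta_n$ is at most

$$Kn^K\delta_n^{\,n}\le Kn^Ke^{-\sqrt{\kappa n}}.$$

Finally, $\sqrt{\kappa n}-1\le z(\delta_n)\le2n$, and $z(\delta_n)\ge z_0$ once $n\ge X_0^2$. Thus (13) gives a bound of the same form for $\Phi(z(\delta_n))-b_k$. The finitely many smaller $n$ are absorbed into $K$. ∎

## VI. Conclusions

We have proved that the LDE for the shift in $T_c$ converges to the critical value at every order in $1/N$, on the same interval $\mu>1/\sqrt2$. At leading order, this interval cannot be extended below $1/\sqrt2$, and the error is given by (6).

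The logarithms identified in Ref. [11] do not prevent convergence, and the interpolation need not be matched to the Wegner exponent. They also do not prevent rapid convergence. The mapping of Theorem 3 converges faster than any power of $n$ at every order in $1/N$, and the resummation (7) converges geometrically for the exact leading-order series.

These results concern each coefficient of the $1/N$ expansion separately. We have not controlled the dependence of the constants on $k$, so convergence at the fixed value $N=2$ remains open. We also make no claim about the complex PMS solutions of Ref. [8].

## Appendix A: Diagrams

In this appendix, we count powers of $N$ in the 1PI diagrams that remain after the bubbles have been summed. Assume that $v$, $\rho$, and $\eta$ are $O(1/N)$.

Resolve each $v$ vertex into its flavor pairings, so that it has two ends, each lying on a flavor line. If a closed flavor loop carries nothing but one such end, combine the loop and the vertex into a mass insertion. Like $\rho$, this insertion is $O(1/N)$.

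Assign weight $1/2$ to each $s\phi\phi$ vertex. Assign weight 1 to each end of $v$, each mass insertion, and each $\eta$ insertion. A diagram with total weight $W$, $F$ closed flavor loops, and $E$ external $s$ legs is $O(N^{-k_0})$, where

$$k_0=W-F-E/2 .$$

Apart from the bubble $-NB_0/2$ in $\Gamma_{ss}$, every closed loop has weight at least $3/2$. A lighter loop would be an $s$ tadpole, a bubble, or a disconnected piece. Hence $k_0+E/2\ge W/3$, and only finitely many diagrams contribute at each order.

In a 1PI diagram with loops, each open flavor line has weight at least 1. This has three consequences.

- The function $\Gamma_{s\phi\phi}$ equals $1+O(1/N)$.
- For $\Gamma_{\phi\phi}$, we have $k_0\ge1$. Equality holds only for $\rho$, the $v$ tadpole, and the one-loop diagram without insertions.
- For $\Gamma_{\phi^4}$, we have $k_0\ge2$. Equality holds only for $v$ itself and the box diagrams with two $s$ lines and no insertions.

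The conditions $\Gamma_{\phi\phi}(0)=\Gamma_{\phi^4}(0)=0$ therefore reproduce the assumption that $v$, $\rho$, and $\eta$ are $O(1/N)$. They determine the $N^{-k}$ coefficient of $v$, and then that of $\rho$, from previously determined coefficients through finitely many diagrams.

It follows by induction that, if every loop is weighted by a parameter $t$, each coefficient in the $1/N$ expansion is a *polynomial* in $t$.

## Appendix B: Integrals

In this appendix, we prove Lemmas 1 and 2. Throughout, $M=1$, $g\in\mathcal D_\epsilon$, and $\sigma$ is a multi-index for momentum derivatives. The basic bounds, uniform in $\Lambda_0\ge4$, are

$$|\partial^\sigma C_0|\le K\langle q\rangle^{-2-|\sigma|},\qquad|\partial^\sigma B_0|\le K\langle q\rangle^{-1-|\sigma|},\qquad0\le8\pi B_0\le1 .\tag{B1}$$

To obtain the second bound for $|q|\ge1$, split the convolution $\int_lC_0(l)C_0(q-l)$ smoothly between $|l|=|q|/4$ and $|l|=|q|/2$. Let the derivatives act on $C_0(q-l)$ in the inner part and on the other factor in the outer part. For $|q|\le1$ the bound is immediate.

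### 1. Removal of the cutoff

Take $v=0$ and let $g$ range over a compact subset of $\mathcal D$. In this subsection, the constants may depend on that subset. We have $|D|\le K$ and $|D-\lambda|\le K\langle q\rangle^{-1}$.

We use induction on the order in $1/N$. Organize the diagrams into skeletons with no $\phi$ self-energy subdiagrams. By the inductive bound on $S$, a $\phi$ line with one or more subtracted insertions is bounded by $K\langle p\rangle^{-7/2}$.

Bound the $s$ lines by constants and shrink them to points. Count each external $s$ leg as two $\phi$ legs. A subdiagram with $n_V$ quartic vertices and $n_E$ legs has degree of divergence at most $3-n_V-n_E/2$, and each line with insertions lowers the degree by $3/2$.

Proper two-leg subdiagrams are absent. Every subdiagram with loops therefore has negative degree, except for two complete diagrams for $S$: the one-loop diagram and the crossed two-loop diagram, both without insertions.

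All other diagrams converge absolutely by Weinberg's theorem [19]. The bounding propagators have positive Fourier transforms, so the bounding integrals are largest at zero external momentum. These diagrams are thus bounded uniformly in $p$.

For the two exceptions, we use

$$|C_0(l+p)-C_0(l)|\le K|p|^{1/2}\big(\langle l\rangle^{-5/2}+\langle l+p\rangle^{-5/2}\big).\tag{B2}$$

This follows from the mean value theorem if $|p|\le\langle l\rangle/2$, and directly from (B1) otherwise.

The subtracted one-loop diagram is proportional to

$$\int_l\,(D(l)-\lambda)\,[C_0(l+p)-C_0(l)],$$

because the constant $\lambda$ integrates to zero against the bracket. In the subtracted crossed diagram, we write the difference of the products of three propagators as a telescoping sum. In both cases, (B2) bounds the result by $K|p|^{1/2}$ times convergent integrals of degree $-1/2$. These are again largest when their momentum shifts vanish.

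This closes the induction. Dominated convergence gives the limit $\Lambda_0\to\infty$, and Vitali's theorem makes it locally uniform in $g$. Lemma 1 follows. ∎

### 2. Flow equation

We prove Lemma 2 by the inductive method of Refs. [20], applied to the 1PI flow equation [21]. Fix an integer $N\ge1$ and assume $\Lambda_0\ge\max(4,|g|)$. From here on, constants may depend on $N$, $\epsilon$, the loop order, the legs, $\sigma$, and a radius $R$ introduced below. They do not depend on $g$, $\Lambda$, $\Lambda_0$, or the momenta.

Define $\theta(\Lambda)=\min(1,|g|/\Lambda)$. For $|q|\le\Lambda_0/8$, the region $|l|\le\langle q\rangle$ of the convolution gives $B_0\ge1/(K\langle q\rangle)$. For larger $q$, we have $|g|\le8\langle q\rangle$. In both cases, the definition of $\mathcal D_\epsilon$ and (B1) give

$$|\partial^\sigma D(q)|\le K\langle q\rangle^{1-|\sigma|}\,\theta(\langle q\rangle).\tag{B3}$$

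Weight each loop by $t$, and write $v=\sum_{\ell\ge1}v_\ell t^\ell$ and $\rho=\sum_{\ell\ge1}\rho_\ell t^\ell$. Use the vertices (9) and the $s$ propagator $-2U/N$, where

$$U=\frac1{1/\lambda+\eta+(1-t)B_0}=D\sum_{j\ge0}\big[(tB_0-\eta)D\big]^j$$

is a formal series in $t$. We now include all 1PI diagrams, with or without bubbles. Summing the bubbles adds $tB_0$ to $1/U$ and recovers (10).

Let $\Lambda_1=8\Lambda_0$. Multiply both propagators by

$$h(\langle q\rangle/\Lambda_1)-h(\langle q\rangle/\Lambda),\qquad1\le\Lambda\le\Lambda_1,$$

and call the resulting matrix $\mathcal P^\Lambda$. At $\Lambda=\Lambda_1$ the propagators vanish, so the 1PI functional $\Gamma^\Lambda$ equals $V$.

At $\Lambda=1$ the extra factor equals 1 for $|q|\le2\Lambda_0$. If the external momenta are at most $\Lambda_0$, no line carries a larger momentum, because every $s$ line ends on two $\phi$ legs. Thus $\Lambda=1$ gives the theory of Section V. We fix $\rho_\ell$ and $v_\ell$ by the conditions

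$$\Gamma_{\phi\phi}(0)=\Gamma_{\phi^4}(0)=0\quad\text{at }\Lambda=1 .\tag{B4}$$

Differentiating a 1PI diagram with respect to $\Lambda$ singles out one line. Cutting that line leaves a chain of 1PI pieces, so

$$\partial_\Lambda\Gamma=\frac t2\,{\rm Tr}\big[\partial_\Lambda\mathcal P\;\Gamma''(1+\mathcal P\Gamma'')^{-1}\big].\tag{B5}$$

At order $t^\ell$, the right side is a finite sum of rings. Their pieces and propagators have order less than $\ell$, and every piece has at least two legs. The differentiated line restricts the loop momentum to $|l|\le\Lambda$.

### 3. Bounds at momenta of order $\Lambda$

Give $\phi$ dimension $1/2$ and $s$ dimension 2. A function with $2e$ legs $\phi$ and $E$ legs $s$ has total leg dimension $d=e+2E$. We exclude the vacuum term and the one-point function, which never occur as pieces.

We claim that, for $\ell\ge1$, any $R$, and all external momenta at most $R\Lambda$,

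$$|\partial^\sigma\Gamma_\ell^\Lambda|\le KL^K\Lambda^{3-d-|\sigma|}\,\theta(\Lambda)^{\nu(e)},\tag{B6}$$

where $\nu(0)=0$, $\nu(1)=\nu(2)=1$, and $\nu(e)=2$ for $e\ge3$. The only function at order $t^0$ is the vertex $s\phi\phi$. It obeys (B6) without the factor $\theta$.

Assume (B6) at all orders below $\ell$, for every $R$. Evaluating it for $\Gamma_{\phi^4}$ at $\Lambda_1$ gives $|v_j|\le KL^K|g|$ for $j<\ell$. The corresponding coefficients of

$$\eta D=(D/\lambda)\sum_{i\ge1}(v/\lambda)^i$$

and their momentum derivatives are therefore bounded by $KL^K\langle q\rangle^{-|\sigma|}$. The same bound holds for $B_0D$. Hence the coefficients of $U$ below order $\ell$ obey (B3) with an extra factor $L^K$.

In a ring, a $\phi$ line thus costs $\Lambda^{-2}$ and an $s$ line costs $\Lambda\theta$, up to $KL^K$. Each derivative costs $\Lambda^{-1}$, and the loop integral gives $\Lambda^3$. Consequently

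$$|\partial_\Lambda\partial^\sigma\Gamma_\ell^\Lambda|\le KL^K\Lambda^{2-d-|\sigma|}\,\theta^{\min(e,2)}.\tag{B7}$$

To verify the power of $\theta$, we list the rings with fewer than two such factors.

- With no factor, the ring has only $\phi$ lines and tree vertices, so $e=0$.
- With one factor from an $s$ line, every piece with $\phi$ legs is a tree vertex. External $\phi$ legs can occur only at the two ends of that line, so $e\le1$.
- With one factor from a piece, all ring lines are $\phi$ lines. That piece has at most four $\phi$ legs, two of which lie in the ring, and all other pieces are tree vertices. Again $e\le1$.

If $d+|\sigma|\ge3$, the quantity $\partial^\sigma\Gamma_\ell$ vanishes at $\Lambda_1$, and we integrate (B7) downward. This gives (B6) immediately when $d+|\sigma|>3$. When $d+|\sigma|=3$, we necessarily have $e\ge1$, and we use

$$\int_\Lambda^\infty\frac{d\Lambda'}{\Lambda'}\,\theta(\Lambda')^j\le2L\,\theta(\Lambda)^j\qquad(j=1,2).$$

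The remaining cases are $\Gamma_{\phi\phi}$, its first derivative, and $\Gamma_{\phi^4}$. At zero momentum, the first derivative vanishes by parity. For the other two, we integrate upward from (B4), using

$$\int_1^\Lambda d\Lambda'\,\Lambda'\theta(\Lambda')\le\Lambda^2\theta(\Lambda),\qquad\int_1^\Lambda d\Lambda'\,\theta(\Lambda')^2\le2\Lambda\,\theta(\Lambda).$$

Taylor's formula and the bounds already obtained for higher derivatives extend these estimates to momenta at most $R\Lambda$. This proves (B6).

The same induction shows that $v_\ell$ is analytic in $\mathcal D$ and vanishes at $g=0$. At $\Lambda=1$, (B6) bounds $\Gamma_{ss}(0)$ and $\Gamma_{s\phi\phi}(0)$ by $KL^K$ at each order in $t$. With (B4), it also gives $|S(p)|\le KL^Kp^2$ for $|p|\le1$.

### 4. Bounds at large external momentum

Let $1\le\Lambda\le P=|p|\le\Lambda_0$. Suppose that two legs, of dimensions $d_1$ and $d_2$, carry momenta $p+l_1$ and $-p+l_2$. The other legs have total dimension $d'$ and momenta $l_i$, and all $|l_i|\le R\Lambda$. We claim that

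$$|\Gamma_\ell^\Lambda|\le KL^KP^{3-d_1-d_2}\times\begin{cases}\Lambda^{-d'}(\Lambda/P)^{1/4},&d'>0,\\[2pt]1,&d'=0.\end{cases}\tag{B8}$$

This holds for the tree vertex. For every $\ell$, it holds at $\Lambda=P$ by (B6).

Proceed by induction on $\ell$. In each ring, route $p$ along the arc that avoids the differentiated line. The $\phi$ and $s$ lines on this arc are bounded by $KP^{-2}$ and $KL^KP$, respectively. The pieces on the arc obey (B8), and those off the arc obey (B6).

The powers of $P$ along the arc combine to $P^{3-d_1-d_2}$. At least one piece on the arc has a ring leg that does not carry $p$, and it supplies a factor $(\Lambda/P)^{1/4}$. Hence

$$|\partial_\Lambda\Gamma_\ell^\Lambda|\le KL^KP^{3-d_1-d_2}\,\Lambda^{-d'-1}(\Lambda/P)^{1/4}.$$

Either $d'=0$ or $d'\ge1/2$. In both cases, integration from $P$ down to $\Lambda$ gives (B8). Taking $d_1=d_2=1/2$, $d'=0$, and $\Lambda=1$ gives $|S(p)|\le KL^Kp^2$ for $1\le|p|\le\Lambda_0$.

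It remains to pass from powers of $t$ to powers of $1/N$. Each coefficient of $t^\ell$ is a Laurent polynomial in $N$, with degrees bounded in terms of $\ell$. Our bounds hold for every fixed positive integer $N$. Interpolation at finitely many values of $N$ gives the same bounds for each Laurent coefficient.

By Appendix A, only finitely many $\ell$ contribute to a given power of $1/N$ at $\Lambda=1$. We may therefore set $t=1$, which proves Lemma 2. ∎

## References

1. G. Baym, J.-P. Blaizot, M. Holzmann, F. Laloë, and D. Vautherin, Phys. Rev. Lett. **83**, 1703 (1999).
2. G. Baym, J.-P. Blaizot, and J. Zinn-Justin, Europhys. Lett. **49**, 150 (2000).
3. P. Arnold and B. Tomášik, Phys. Rev. A **62**, 063604 (2000).
4. V. A. Kashurnikov, N. V. Prokof'ev, and B. V. Svistunov, Phys. Rev. Lett. **87**, 120402 (2001); P. Arnold and G. Moore, *ibid.* **87**, 120401 (2001).
5. B. Kastening, Phys. Rev. A **69**, 043613 (2004).
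6. A. Duncan and H. F. Jones, Phys. Rev. D **47**, 2560 (1993); R. Guida, K. Konishi, and H. Suzuki, Ann. Phys. **249**, 109 (1996).
7. F. F. de Souza Cruz, M. B. Pinto, and R. O. Ramos, Phys. Rev. B **64**, 014515 (2001).
8. E. Braaten and E. Radescu, arXiv:cond-mat/0206186 and arXiv:hep-ph/0206108.
9. J.-L. Kneur, M. B. Pinto, and R. O. Ramos, Phys. Rev. Lett. **89**, 210403 (2002); arXiv:cond-mat/0207295.
10. J.-L. Kneur, A. Neveu, and M. B. Pinto, arXiv:cond-mat/0401324.
11. B. Hamprecht and H. Kleinert, arXiv:hep-th/0302116.
12. I. Ya. Aref'eva, E. R. Nissimov, and S. J. Pacheva, Commun. Math. Phys. **71**, 213 (1980); E. R. Nissimov and S. J. Pacheva, Theor. Math. Phys. **41**, 882 and 987 (1979).
13. I. D. Lawrie and D. J. Lee, arXiv:cond-mat/0107401.
14. P. Flajolet and A. Odlyzko, SIAM J. Discrete Math. **3**, 216 (1990).
15. R. Cluckers and D. J. Miller, Duke Math. J. **156**, 311 (2011), arXiv:0911.4373.
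16. L. van den Dries, Bull. Amer. Math. Soc. **15**, 189 (1986).
17. M. R. Douglas, T. W. Grimm, and L. Schlechter, arXiv:2210.10057.
18. R. Seznec and J. Zinn-Justin, J. Math. Phys. **20**, 1398 (1979).
19. S. Weinberg, Phys. Rev. **118**, 838 (1960).
20. J. Polchinski, Nucl. Phys. B **231**, 269 (1984); G. Keller, C. Kopper, and M. Salmhofer, Helv. Phys. Acta **65**, 32 (1992).
21. C. Wetterich, Phys. Lett. B **301**, 90 (1993); M. Bonini, M. D'Attanasio, and G. Marchesini, Nucl. Phys. B **409**, 441 (1993).
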